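\documentclass[11pt]{amsart}

\usepackage{amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbf E}}
\newcommand\Pb{{\mathbf P}}
\newcommand\ind{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cF{{\mathcal F}}

\begin{document}

\title{Poisson overlapping pores: opacity and X-ray images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random set, Poisson cutout, random covering, X-ray transform,
projections, entropy integral, asymptotic self-similarity, fractional
Brownian motion.}
\subjclass{60D05, 60G57, 60G17, 60G18, 28A80, 44A12}

\begin{abstract}
Open balls are removed from $\R^d$, $d\ge2$, according to a stationary
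Poisson measure with an arbitrary intensity of radii in $(0,1]$. We
determine exactly when the remaining set $F$ is opaque, that is, meets
every straight line. The criterion is the convergence of an entropy
integral built on the two-point function. The same integral decides
whether the X-ray images of $F$ are continuous and whether its
projections have interior points. When it diverges, a generic line of
every direction runs entirely inside the pores, even though almost every
line may be blocked. For power law radii, we prove that the tangent field
of an X-ray image is a fractional Brownian motion with a random
amplitude. In the scale invariant case we also find the optimal H\"older
exponent of the images, which is $(\dim F-d+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the radiography of a medium whose pores occur at all
small scales. Open balls $B(\xi,r)$ are placed in $\R^d$, $d\ge2$,
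according to a Poisson random measure with intensity
\begin{equation}\label{intensity}
\nu(d\xi,dr)=d\xi\,\sigma(dr),
\end{equation}
where $\sigma$ is a measure on $(0,1]$ that may have infinite mass near
$0$. The balls are the pores, and the solid is the closed set $F$ that
they leave uncovered. Depending on $\sigma$, this set has positive
volume, is a fractal, or is empty. An X-ray image records the amount of
solid met by each line of a given direction.

Bierm\'e and Estrade \cite{BE06} took $\sigma(dr)=r^{-d-1+2m}dr$,
$0<m<1/2$, and studied the number $X(x)$ of balls that contain $x$. They
wanted to read a parameter of a 3D medium from its radiographs, and proved
that the X-ray images of $X$ look locally like a fractional Brownian
motion of index $m+1/2$. At the end of their paper they proposed to
regard the balls as pores, which amounts to replacing $X$ by the
indicator of $F=\{X=0\}$. This field is not a linear functional of the
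Poisson measure. Moreover its radiographs can have holes, so that a more
basic question comes before self-similarity: does the solid stop every
ray?

For one ray chosen in advance the answer is classical. With $e$ a unit
vector, let
\begin{equation}\label{defK}
K(t)=\exp\int |B(0,r)\cap B(te,r)|\,\sigma(dr),\qquad
\Psi(h)=\int_0^hK(t)\,dt .
\end{equation}
By Shepp's solution \cite{Shepp} of Mandelbrot's covering problem
\cite{Mand}, a fixed line almost surely meets $F$ if $\Psi(1)<\infty$, and
almost surely misses $F$ otherwise. Whether $F$ is empty is a question of
the same kind; see \cite{Kah,BE12,BJT}, and \cite{Zhou} for its recent
solution on the torus.

Less is known about all the rays at once. Rams and Simon \cite{RS} proved
that every projection of a planar fractal percolation of dimension greater
than $1$ contains an interval. Peres and Rams \cite{PR} obtained H\"older
continuous projected densities in the non-principal directions. Shmerkin
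and Suomala \cite{SS18} obtained them in all directions for a large class
of random measures, including the scale invariant case of our model when
$\dim F>d-1$. At the critical dimension $d-1$, they showed in \cite{SS15}
that a related random construction has bounded projected densities under
a logarithmic condition. These are sufficient conditions. To our knowledge
no necessary and sufficient condition was available, and neither the
optimal H\"older exponent nor the local law of the images was known.

\begin{defn}
A subset of $\R^d$ is {\it opaque} if it meets every straight line.
\end{defn}

We also use the local asymptotic self-similarity (lass) indices of
\cite{BE06}.

\begin{defn}
Let $Z$ be a random field with constant mean, and set
$Z_{\delta,H}=\delta^{-H}(Z(y_0+\delta\,\cdot)-Z(y_0))$. The {\it fdd-lass
index} (resp.\ the {\it cov-lass index}) of $Z$ at $y_0$ is the supremum
of the $H$ for which the finite dimensional distributions (resp.\ the
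covariance) of $Z_{\delta,H}$ tend to $0$ as $\delta\to0^+$.
\end{defn}

We prove the following results:\\
- with no regularity assumption on $\sigma$, the solid is almost surely
opaque if and only if
\begin{equation}\label{defJ}
J:=\int_0^{1/2}\sqrt{\frac{\Psi(h)}{\log(1/h)}}\;\frac{dh}{h}<\infty ;
\end{equation}
- if $J<\infty$, the X-ray images are jointly continuous in position and
direction, whereas if $J=\infty$, every compact part of $F$ has nowhere
dense projections in all directions simultaneously;\\
- for power law radii, the X-ray images are locally fractional Brownian
motions with a random amplitude. Their index is $m+1/2$ when $F$ has
positive volume and $(\dim F-d+1)/2$ in the scale invariant case, where it
is also the optimal H\"older exponent.

Section \ref{smodel} sets up the model and its X-ray transforms. The
results are stated in Section \ref{sresults}: Theorem \ref{thopaque} is
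the criterion and Theorem \ref{thlass} treats power laws. They are
compared with earlier work in Section \ref{sscomp}. The proofs come last,
in Section \ref{sopaque} for opacity and in Section \ref{slass} for the
lass properties.

\section{The pore model and its X-ray transforms}\label{smodel}

\subsection{The pore model}

Throughout, $\sigma$ is a measure on $(0,1]$ which is finite on
$[\eps,1]$ for every $\eps>0$. We write $|\cdot|$ for the Euclidean norm,
for volume, and for the length of a subset of a line. The volume of the
unit ball of $\R^d$ is $v_d$. Positive constants $c,C$ may change from line
to line and may depend on $d$ and $\sigma$.

We sort the balls by diameter. For $0\le a\le b\le2$, let $F_{a,b}$ be the
set left uncovered by the balls with $a<2r\le b$, and let $K_{a,b}$ be
defined by (\ref{defK}) with the integral restricted to these radii. Thus
$F=F_{0,2}$ and $K=K_{0,2}$. For $a>0$ set
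$$W_{a,b}=K_{a,b}(0)\,\ind_{F_{a,b}},\qquad q_a=K_{a,2}(0).$$
Then $\E W_{a,b}(x)=1$ and $\E W_{a,b}(x)W_{a,b}(x')=K_{a,b}(|x-x'|)$.
Differentiating the volume of a lens gives
\begin{equation}\label{defg}
g_{a,b}(t):=-\frac{K_{a,b}'(t)}{K_{a,b}(t)}
=v_{d-1}\int_{a<2r\le b}(r^2-t^2/4)_+^{(d-1)/2}\,\sigma(dr).
\end{equation}
Both $K_{a,b}$ and $g_{a,b}$ are nonincreasing, and $K_{a,b}=1$ on
$[b,\infty)$. Since $K=K_{0,a}K_{a,b}K_{b,2}$,
\begin{equation}\label{compare}
q_bK_{a,b}(t)\ge K(t)\quad(t\ge a),\qquad
q_bK_{0,b}(t)\le e^{t\,g_{b,2}(0)}K(t)\quad(t>0).
\end{equation}

On a line, $F$ is a regenerative set \cite{FFS}. The next two lemmas are
classical consequences of this fact. The second one is the stopping time
argument of Janson \cite{Jan} and Kahane \cite{Kah}.

\begin{lem}\label{kac}
Let $0<a<b\le2$. For every bounded Borel subset $E$ of a line and every
integer $k\ge1$,
$$\E\Big(\int_EW_{a,b}\Big)^k\le k!\,|E|\,
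\Big(\int_0^{|E|}K_{0,b}(t)\,dt\Big)^{k-1}.$$
\end{lem}

\begin{proof}
Let $x_1,\dots,x_k$ lie in this order on the line. As a ball $B$ is convex,
$\max_i\ind_B(x_i)=\sum_i\ind_B(x_i)-\sum_{i<k}\ind_B(x_i)\ind_B(x_{i+1})$.
Integrating with respect to $\nu$ gives
$\E\prod_iW_{a,b}(x_i)=\prod_{i<k}K_{a,b}(|x_{i+1}-x_i|)$. Now integrate
successively in $x_k,\dots,x_1$, using that $K_{a,b}\le K_{0,b}$ and that
$K_{0,b}$ is nonincreasing.
\end{proof}

\begin{lem}\label{hit}
Let $0<a<b\le2$, $\ell>0$, and let $E$ be a union of at most $j$ compact
intervals of a line. Then
$$\Pb(E\cap F_{a,b}\ne\emptyset)\le
(|E|+j\ell)\Big/\int_0^\ell K_{a,b}(t)\,dt .$$
\end{lem}

\begin{proof}
Identify the line with $\R$. The traces of the balls form a locally finite
stationary Poisson process of open intervals, which we reveal in the order
of their left ends. Then $\tau=\min(E\cap F_{a,b})$ is a stopping time. On
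$\{\tau<\infty\}$, the intervals that start before $\tau$ end no later than
$\tau$. Almost surely none starts at $\tau$, because $\tau$ is the left end
of a component of $E$ or the right end of a trace. By the strong Markov
property, $\tau+t$ is uncovered with conditional probability
$K_{a,b}(t)/K_{a,b}(0)$. Hence
$$\frac{|E|+j\ell}{K_{a,b}(0)}\ge\E\,\big|F_{a,b}\cap(E+[0,\ell])\big|
\ge\Pb(\tau<\infty)\int_0^\ell\frac{K_{a,b}(t)}{K_{a,b}(0)}\,dt.\qedhere$$
\end{proof}

We also record a geometric fact. If $|x-x'|\le h$ and exactly one of $x,x'$
belongs to $B(\xi,r)$, then $x$ lies in the shell
$\{z:||z-\xi|-r|\le h\}$. A line meets this shell in a set of length at
most
\begin{equation}\label{shell}
2\sqrt{(r+h)^2-(r-h)_+^2}\le4\sqrt{h\max(r,h)} .
\end{equation}

\subsection{X-ray transform}

Assume that $\Psi(1)<\infty$. Fix a window $\rho$ on $\R$ which is
continuous, nonnegative, compactly supported and not identically zero. The
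integrals below are martingales as $\eps$ decreases. By Lemma \ref{kac}
they converge in every $L^p$, $p<\infty$.

\begin{defn}
For a segment $S$, a point $x\in\R^d$ and a direction $\alpha\in S^{d-1}$,
let
$$Y(S)=\lim_{\eps\to0}\int_SW_{\eps,2},\qquad
\cP(x,\alpha)=\lim_{\eps\to0}\int_\R W_{\eps,2}(x+t\alpha)\rho(t)\,dt .$$
We call $Y(S)$ the {\it mass} of $S$. The field
$\cP_\alpha(y)=\cP(y,\alpha)$, $y\in\alpha^\perp$, is the {\it X-ray image}
of $F$ in the direction $\alpha$. The image obtained with the window
$\rho^2$ is denoted by $\cQ_\alpha$.
\end{defn}

If $K(0)<\infty$, then $\cP_\alpha$ is $K(0)$ times the ordinary windowed
X-ray transform of $\ind_F$. Otherwise $F$ has zero volume, and
$\cP_\alpha$ is the density of the projection of its natural measure
$\lim W_{\eps,2}(x)dx$, weighted by the window.

\section{Opacity and lass properties}\label{sresults}

\subsection{The general pore model}

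Recall $J$ from (\ref{defJ}). It is infinite when $\Psi(1)=\infty$.

\begin{thm}\label{thopaque}
Let $d\ge2$ and let $\sigma$ be arbitrary.
\begin{itemize}
\item If $J<\infty$, then $F$ is almost surely opaque. Moreover $Y(S)$ has
a version which is continuous in the endpoints of $S$. There is $C$ such
that, for every $R\ge2$, with probability at least $1-C/R$,
\begin{equation}\label{uniform}
\big|\sqrt{Y(S)}-\sqrt{|S|}\big|\le C\sqrt{\log R}\quad
\mbox{for all segments }S\subset B(0,R).
\end{equation}
\item If $J=\infty$, then almost surely, for every direction $\alpha$ and
every compact set $D$, the orthogonal projection of $F\cap D$ on
$\alpha^\perp$ is nowhere dense. In particular, for every $\alpha$, the
lines $y+\R\alpha$ that miss $F$ correspond to a dense $G_\delta$ set of
points $y\in\alpha^\perp$.
\end{itemize}
\end{thm}

\begin{cor}\label{corcont}
Assume that $\Psi(1)<\infty$. If $J<\infty$, then $\cP$ has a continuous
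version on $\R^d\times S^{d-1}$. If $J=\infty$, then there is no direction
$\alpha$ for which $\cP_\alpha$ has a continuous version.
\end{cor}

Together with Shepp's theorem, this gives three regimes. When
$\Psi(1)=\infty$, almost every line lies in the pores. When $J<\infty$, no
line does. When $\Psi(1)<\infty=J$, almost every line is blocked but a
generic line is not, and an X-ray image is a nonzero locally square
integrable function that vanishes on a dense open set.

\begin{rem}\label{example}
All three regimes occur. For $\gamma>0$ take
$$\sigma(dr)=v_d^{-1}\Big(1-\frac{\gamma}{\log(1/r)}\Big)_+r^{-d-1}dr .$$
Then $K(t)$ and $q_t$ are of order $t^{-1}(\log1/t)^{-\gamma}$ as
$t\to0$. So $\Psi(1)<\infty$ if and only if $\gamma>1$, and $F$ is opaque
if and only if $\gamma>2$.
\end{rem}

Here is an informal explanation of the criterion. The balls smaller than
$\eps$ change the square root of the mass of a given segment by about
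$\sqrt{\Psi(\eps)}$. Among a power of $1/\eps$ parallel segments, some
change by about $\sqrt{\Psi(\eps)\log(1/\eps)}$. The integral $J$ is the
sum of these extreme changes along scales
$\eps,\eps^A,\eps^{A^2},\dots$ If it is finite, they cannot exhaust the
mass of a long segment. If it is infinite, the main task is to show that
they can be accumulated on a single line until nothing is left.

\subsection{The fractional pore model}

We now take
\begin{equation}\label{power}
\sigma(dr)=\lambda\,r^{-d-1+2m}\ind_{(0,1)}(r)\,dr,\qquad
\lambda>0,\quad0\le m<1/2 .
\end{equation}
If $m>0$, these are the microballs of \cite{BE06}, the solid has positive
volume, and we put $\beta=0$. If $m=0$, the model is scale invariant and we
put $\beta=\lambda v_d$. In that case $K(t)$ is of order $t^{-\beta}$, so
$\Psi(1)<\infty$ means $\beta<1$, and then $\dim F=d-\beta$ (see
\cite{SS18}). Set
$$H=m+\frac{1-\beta}{2}.$$
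Let $B_H$ be a fractional Brownian motion on $\alpha^\perp$, independent of
the balls, with $B_H(0)=0$ and $\E(B_H(y)-B_H(y'))^2=|y-y'|^{2H}$.

\begin{thm}\label{thlass}
Let $\sigma$ be given by (\ref{power}), with $\beta<1$. Let
$\alpha\in S^{d-1}$ and $y_0\in\alpha^\perp$.
\begin{itemize}
\item Both lass indices of $\cP_\alpha$ at $y_0$ are equal to $H$. There is
$c_*=c_*(d,\lambda,m)>0$ such that, as $\delta\to0^+$,
$$\frac{\cP_\alpha(y_0+\delta\,\cdot)-\cP_\alpha(y_0)}{\delta^H}
\stackrel{fdd}{\longrightarrow}\sqrt{c_*\cQ_\alpha(y_0)}\;B_H ,$$
jointly with $\cQ_\alpha(y_0)$. The covariances also converge.
\item If $m=0$, then almost surely $\cP$ is locally H\"older continuous on
$\R^d\times S^{d-1}$, of every order less than $H$. Almost surely on
$\{\cQ_\alpha(y_0)>0\}$, the image $\cP_\alpha$ satisfies no H\"older
condition of order greater than $H$ at $y_0$.
\end{itemize}
\end{thm}

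For $m>0$ the index $m+1/2$ of \cite{BE06} thus survives the passage from
$X$ to a binary medium. The amplitude becomes random, and is governed by
the amount of solid along the ray. For $m=0$ the roughness of one
radiograph gives the dimension of the medium, through
$\dim F=d-1+2H$.

\subsection{Comparison with earlier results}\label{sscomp}

The integral $J$ is the Dudley--Fernique integral of the modulus
$\sqrt\Psi$. An integral of this type decides the continuity of the local
times of a L\'evy process, by the theorem of Barlow and Hawkes
\cite{BH,Bar}. Theorem \ref{thopaque} and Corollary \ref{corcont} may be
seen as a counterpart of that result for Poisson cutouts.

The threshold $\gamma=2$ of Remark \ref{example} has a precedent in
dynamical percolation. Peres, Schramm and Steif \cite{PSS} studied
spherically symmetric trees on which the expected size of the $n$th level
of the cluster is of order $n(\log n)^\gamma$, $\gamma>1$. They proved that
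exceptional times of nonpercolation exist exactly when $\gamma\le2$.

Our proof of the convergent case combines the martingale and net method
of \cite{PR,SS15,SS18} with doubly exponential scales, as in \cite{PSS}.
The divergent case needs a different argument. It rests on a lower bound
for moderate deviations (Proposition \ref{moves}) and on following a low
quantile of the mass in each direction (Proposition \ref{directions}).

The criterion also bears on a problem left open in \cite{SS15}. A set is
{\it tube null} if it can be covered by countably many tubes, of widths
$w_j$, with $\sum w_j^{d-1}$ arbitrarily small. The problem is to find the
gauges $h$ for which a set of finite Hausdorff measure $\mathcal H^h$ can
fail to be tube null. For $h_\gamma(t)=t^{d-1}(\log1/t)^{-\gamma}$, the
condition of \cite[Theorem 1.2]{SS15} requires $\gamma>3$.

\begin{cor}\label{cortube}
For every $\gamma>2$ there is a compact subset of $\R^d$, of finite
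$\mathcal H^{h_\gamma}$ measure, which is not tube null.
\end{cor}

\section{Conclusion}

The radiographs of a Poisson porous medium are governed by its two-point
function $K$. Shepp's integral says whether a typical ray is stopped, and
$J$ says whether all rays are. For power laws, the images are locally
fractional Brownian, with an index that identifies the exponent $m$ or the
dimension of the medium. The proofs use stationarity and the order
structure of a line. We have not treated the inhomogeneous intensities of
\cite{BE06}, nor sections by planes of dimension two or more.

\section{Proofs of the opacity properties}\label{sopaque}

Until Section \ref{ssend} we assume that $\Psi(1)<\infty$.

\subsection{Choice of scales}

If $2r>\eps$, then $|B(0,r)\cap B(\eps e/2,r)|\ge v_d(r/2)^d$. On the other
hand $K(\eps/2)\le2\Psi(1)/\eps$. So there is $C_0$ such that
\begin{equation}\label{logbound}
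\int_{2r>\eps}r^d\sigma(dr)\le C_0\log(1/\eps),\qquad0<\eps\le1/2 .
\end{equation}
In particular $q_\eps\le\eps^{-v_dC_0}$. By (\ref{defg}) and
(\ref{logbound}), for $\delta\le1/2$,
$$\int_{\delta^2}^\delta g_{b,2}(0)\,db
\le2v_{d-1}\int_{2r>\delta^2}r^d\sigma(dr)\le C\log(1/\delta).$$
Hence some $b\in[\delta^2,\delta]$ satisfies $b\,g_{b,2}(0)\le C$. This is
how we avoid any regularity assumption on $\sigma$.

Put $C_1=v_dC_0+d+1$ and $A=4C_1+12$. Let $\eps_0=2$. For $n\ge1$, let
$\eps_n\in[e^{-2A^n},e^{-A^n}]$ be such a value of $b$, so that
$\eps_{n+1}\le\eps_n^{A/2}$. From now on an index $n$ refers to the scale
$\eps_n$:
$$F_n=F_{\eps_n,2},\quad q_n=q_{\eps_n},\quad Y_n(S)=q_n|S\cap F_n|,\quad
\psi_n=\Psi(\eps_n).$$
Let $\cF_n$ be generated by the balls of diameter greater than $\eps_n$,
and write $\Pb_n$, $\E_n$ for conditioning on $\cF_n$. By (\ref{compare}),
there is $C_2$ such that
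\begin{equation}\label{kappa}
q_n\int_0^{\eps_n}K_{0,\eps_n}(t)\,dt\le\kappa_n:=C_2\psi_n,\qquad n\ge0 .
\end{equation}
Since $J=\int_{\log2}^\infty\sqrt{\Psi(e^{-u})/u}\,du$ and $\Psi$ is
monotone,
\begin{equation}\label{series}
J<\infty\iff\sum_na_n<\infty,\qquad a_n:=\sqrt{A^n\psi_n}.
\end{equation}

Fix $R\ge2$. Let $N_n$ be the number of balls of diameter greater than
$\eps_n$ that meet $B(0,R)$. For $n\ge1$ let
$G_n=\{N_n\le R^{d+1}\eps_n^{-d-1}\}\in\cF_n$, and let $G_0$ be the sure
event. By (\ref{logbound}),
$\E N_n\le CR^d\eps_n^{-d}\log(1/\eps_n)$, so that
\begin{equation}\label{Gn}
\sum_n\Pb(G_n^c)\le C/R .
\end{equation}

Let $S,S'\subset B(0,R)$ be segments whose corresponding endpoints are
within distance $h\le1$. Parametrize both affinely by $[0,1]$. Their
lengths differ by at most $2h$, so (\ref{shell}) gives
$|Y_n(S)-Y_n(S')|\le4q_n(N_n+1)\sqrt h$. Thus $Y_n$ is continuous. For
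$n\ge1$ we have $q_n(N_n+1)\le2R^{d+1}\eps_n^{-C_1}$ on $G_n$. By the
choice of $A$, on $G_n$,
\begin{equation}\label{close}
\big|\sqrt{Y_n(S)}-\sqrt{Y_n(S')}\big|\le\eps_n
\quad\mbox{if }h\le R^{-2d-2}\eps_{n+1},
\end{equation}
which is trivially true for $n=0$ too. Also, on $G_n$ and for $n$ large
depending on $R$,
\begin{equation}\label{few}
q_n(N_n+1)\,\eps_{n+1}\le\eps_n^2 .
\end{equation}

\begin{lem}\label{conc}
Let $0\le n<n'$, let $S$ be a segment, $z=Y_n(S)$ and $Z=Y_{n'}(S)$. Then,
for $|\theta|\le1/(4\kappa_n)$ and $x>0$,
$$\E_ne^{\theta(Z-z)}\le e^{4\theta^2\kappa_nz},\qquad
\Pb_n\big(|\sqrt Z-\sqrt z|>x\big)\le2e^{-x^2/(16\kappa_n)} .$$
\end{lem}

\begin{proof}
Cut $S$ into consecutive intervals $I$ of length $\eps_n$, the last one
possibly shorter. Let $z_I=Y_n(I)$ and $Z_I=Y_{n'}(I)$. Lemma \ref{kac},
applied to $I\cap F_n$, and (\ref{kappa}) give
$\E_nZ_I^k\le k!\,z_I\kappa_n^{k-1}$. Therefore
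$$\E_ne^{\theta Z_I}\le\exp(\theta z_I+2\theta^2\kappa_nz_I),\qquad
|\theta|\le1/(2\kappa_n).$$
Given $\cF_n$, the $Z_I$ of even rank are independent, and so are those of
odd rank. The Cauchy--Schwarz inequality gives the first claim.

For the second, apply Chernoff's bound to the event
$Z-z>2x\sqrt z+x^2$ with $\theta=x/(4\kappa_n(\sqrt z+x))$. A downward
deviation forces $x<\sqrt z$ and $z-Z>x\sqrt z$, and there we take
$\theta=-x/(8\kappa_n\sqrt z)$.
\end{proof}

\subsection{The convergent case}\label{ssconv}

Assume that $J<\infty$. For $n\ge0$, choose a finite family $\mathcal S_n$
of segments of $B(0,R)$ which approximates the endpoints of every segment
of $B(0,R)$ within $R^{-2d-2}\eps_{n+2}$. This can be done with
$\log\#\mathcal S_n\le C(A^n+\log R)$. Let
$x_n=C'\sqrt{\psi_n(A^n+\log R)}$. If $C'$ is large enough, Lemma
\ref{conc} gives
$$\Pb\Big(\max_{S\in\mathcal S_n}
\big|\sqrt{Y_{n+1}(S)}-\sqrt{Y_n(S)}\big|>x_n\Big)\le e^{-A^n}/R .$$
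By (\ref{Gn}) and (\ref{close}), with probability at least $1-C/R$,
$$\big|\sqrt{Y_{n+1}(S)}-\sqrt{Y_n(S)}\big|\le x_n+2\eps_n
\quad\mbox{for all }n\ge0\mbox{ and all }S\subset B(0,R).$$
By (\ref{series}) the right-hand sides have sum at most $C\sqrt{\log R}$.
So $Y_n$ converges uniformly on these segments. Since $Y_0(S)=|S|$, the
limit satisfies (\ref{uniform}).

By the Borel--Cantelli lemma, almost surely this happens for all large $R$
of the form $2^k$. Then $Y_n$ converges locally uniformly to a continuous
version of $Y$, and every line contains a segment with $Y(S)>0$. For such
a segment the compact sets $S\cap F_n$ are nonempty and decreasing, so
$S\cap F\ne\emptyset$. This proves the first part of Theorem
\ref{thopaque}.

\subsection{The divergent case: one segment}

Set
$$\Delta_n=\psi_{n+1}-\psi_{n+2},\qquad p_n=e^{-A^n/8}.$$
The next proposition says that, with probability at least $p_n$, a light
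segment is entirely covered and a heavy one loses a definite part of its
mass.

\begin{prop}\label{moves}
There are constants $\eta,c,C>0$ with the following property. Let $R\ge2$,
let $n$ be large depending on $R$, and let $k_n=\lceil\eta A^n\rceil$. On
$G_n$, for every segment $S\subset B(0,R)$:
\begin{itemize}
\item[(a)] $\Pb_n\big(\sqrt{Y_{n+2}(S)}\le\sqrt{Y_n(S)}+C\sqrt{\psi_n}\,\big)
\ge p_n$;
\item[(b)] if $\Delta_n\ge\eps_n$ and $Y_n(S)\le k_n\Delta_n/4$, then
$\Pb_n(S\cap F_{n+2}=\emptyset)\ge p_n$;
\item[(c)] if $\Delta_n\ge\max(\eps_n,\psi_n/(8A))$ and
$Y_n(S)>k_n\Delta_n/4$, then
$$\Pb_n\big(\sqrt{Y_{n+2}(S)}\le\sqrt{Y_n(S)}-c\sqrt{k_n\Delta_n}\,\big)
\ge p_n .$$
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from Lemma \ref{conc}. For the other two, condition on
$\cF_n$ and cut $S$ into $k=k_n$ segments $S_i$ with the same mass
$Y_n(S_i)=z=Y_n(S)/k$. The set $E_i=S_i\cap F_n$ is a union of at most
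$N_n+1$ compact intervals. Write $\ell=\eps_{n+1}$ and
$\tilde K=K_{\eps_{n+2},\eps_n}$. By (\ref{compare}),
\begin{equation}\label{Delta}
q_n\int_0^\ell\tilde K\ge\int_{\eps_{n+2}}^{\eps_{n+1}}K=\Delta_n .
\end{equation}
We shall use the Harris--FKG inequality: increasing events of a Poisson
process are positively correlated \cite[Theorem 20.4]{LP}.

(b) By Lemma \ref{hit}, (\ref{few}) and (\ref{Delta}),
$$\Pb_n(S_i\cap F_{n+2}\ne\emptyset)\le(z+\eps_n^2)/\Delta_n\le1/2 .$$
Being covered is an increasing event, so all the $S_i$ are covered with
conditional probability at least $2^{-k}$.

(c) Let $V_i=Y_{n+2}(S_i)-z$, which is conditionally centered. Then
$$\E_nV_i^2=q_n^2\int_{E_i}\int_{E_i}(\tilde K(|s-t|)-1)\,ds\,dt .$$
The integrand is nonnegative. Keep only the pairs with
$t\in[s,s+\ell]\subset E_i$. Since $z>\Delta_n/4\ge\eps_n/4$, (\ref{few})
and (\ref{Delta}) give
$$\E_nV_i^2\ge(z-\eps_n^2)(\Delta_n-\eps_n^2)\ge z\Delta_n/2 .$$
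We also have $z\ge\psi_n/(32A)$. So Lemma \ref{conc} applies with
$\theta=\pm c/\sqrt{z\psi_n}$, and yields
$\E_nV_i^4\le Cz^2\psi_n^2\le Cz^2\Delta_n^2$. By H\"older's inequality,
$$\E_n(V_i)_-=\tfrac12\E_n|V_i|
\ge\tfrac12(\E_nV_i^2)^{3/2}(\E_nV_i^4)^{-1/2}\ge c\sqrt{z\Delta_n}.$$
The Paley--Zygmund inequality now gives
$\Pb_n(V_i\le-c\sqrt{z\Delta_n})\ge c_0$, for constants $c>0$ and
$c_0\in(0,1/2]$ that do not depend on $\eta$. These events are increasing.
Hence, with conditional probability at least $c_0^k$, they all occur and
$$Y_{n+2}(S)\le Y_n(S)-c\sqrt{k\Delta_nY_n(S)} .$$
This implies $\sqrt{Y_{n+2}(S)}\le\sqrt{Y_n(S)}-\frac c2\sqrt{k\Delta_n}$.

Finally take $\eta=1/(16\log(1/c_0))$. Then $2^{-k}\ge c_0^k\ge p_n$ for
large $n$.
\end{proof}

\subsection{The divergent case: all directions}

Fix an open ball $U\subset\R^d$ of radius at most $1$ and a length
$T\ge1$. Write $S(x,\alpha)=[x,x+T\alpha]$. We say that a direction
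$\alpha$ is {\it clear at step $n$} if $S(x,\alpha)\cap F_{n+2}=\emptyset$
for some $x\in U$.

\begin{prop}\label{directions}
Assume that $\Psi(1)<\infty=J$. Almost surely, for every
$\alpha\in S^{d-1}$, there are infinitely many $n$ such that some direction
within distance $\eps_{n+3}$ of $\alpha$ is clear at step $n$.
\end{prop}

\begin{proof}
Choose $R\ge\max(2,T)$ such that $B(0,R)$ contains all the segments
$S(x,\alpha)$, $x\in U$. By (\ref{Gn}), almost surely $G_n$ holds for all
large $n$.

{\it Step 1: parallel segments.} Fix $\alpha$ and $n$. Let
$\Lambda\subset U$ be an $\cF_n$-measurable random set. For $x\in\Lambda$,
let $\mathcal E_x$ be an event, jointly measurable in $x$, that is
determined by $\cF_n$ and by the balls meeting $S(x,\alpha)$. Suppose that
$\Pb_n(\mathcal E_x)\ge p_n$ for all $x\in\Lambda$. Then
\begin{equation}\label{columns}
\Pb_n\big(|\{x\in\Lambda:\mathcal E_x\mbox{ occurs}\}|
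<2^{-d}p_n|\Lambda|\big)\le\exp(-c\,p_n|\Lambda|\eps_n^{1-d}).
\end{equation}
Indeed, tile $\alpha^\perp$ by cubes of side $\eps_n$ and consider the
columns of direction $\alpha$ over them. They fall into $2^{d-1}$ classes,
two columns of the same class being at distance at least $\eps_n$. One class
contains a part of $\Lambda$ of volume at least $2^{1-d}|\Lambda|$. The
contributions of its columns to the volume in (\ref{columns}) are
conditionally independent. They lie in $[0,2\eps_n^{d-1}]$ and their total
mean is at least $2^{1-d}p_n|\Lambda|$. Chernoff's bound gives
(\ref{columns}).

{\it Step 2: a quantile of the mass.} Let $w_n=e^{-A^n/4}$, and consider
only those $n$ with $w_n\le|U|/2$. Let $u_n(\alpha)$ be the smallest
$u\ge0$ for which the set
$$\{x\in U:\sqrt{Y_n(S(x,\alpha))}\le u\}$$
has volume at least $w_n$. Let $\Lambda_n(\alpha)$ be this set for
$u=u_n(\alpha)$. For every $\alpha$,
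$$\int_UY_n(S(x,\alpha))\,dx\le Tq_n|F_n\cap B(0,R)| ,$$
and the right-hand side is a nonnegative martingale. By Markov's
inequality on $U$, the random variable
$\bar u=\sup_{n,\alpha}u_n(\alpha)$ is almost surely finite.

Let $\mathcal D_n$ be an $R^{-2d-3}\eps_{n+3}$-dense subset of $S^{d-1}$,
with $\log\#\mathcal D_n\le CA^n$ for large $n$. For
$\alpha'\in\mathcal D_n$ we apply (\ref{columns}), on $G_n$, to
$\Lambda_n(\alpha')$ and to the events of Proposition \ref{moves}. The
probability of failure is at most $\exp(-ce^{A^n/2})$, which remains
summable after multiplication by $\#\mathcal D_n$. Moreover
$2^{-d}p_nw_n\ge w_{n+2}$ for large $n$. So, almost surely, the following
hold for all large $n$ and all $\alpha'\in\mathcal D_n$:
\begin{itemize}
\item[(A)] $u_{n+2}(\alpha')\le u_n(\alpha')+C\sqrt{\psi_n}$;
\item[(B)] if $\Delta_n\ge\eps_n$ and $u_n(\alpha')^2\le k_n\Delta_n/4$,
then $\alpha'$ is clear at step $n$;
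\item[(C)] if $\Delta_n\ge\max(\eps_n,\psi_n/(8A))$, then either $\alpha'$
is clear at step $n$ or
$u_{n+2}(\alpha')\le u_n(\alpha')-c\sqrt{k_n\Delta_n}$.
\end{itemize}
For (C), take as $\mathcal E_x$ the event in (b) or the event in (c),
according to the value of $Y_n(S(x,\alpha'))$. If $\alpha'$ is not clear,
only events of the second kind occur.

Given $\alpha$, let $\alpha_n$ be a nearest point of $\mathcal D_n$. By
(\ref{close}), for large $n$,
\begin{equation}\label{transfer}
|u_n(\alpha)-u_n(\alpha_n)|\le\eps_n,\qquad
|u_{n+2}(\alpha)-u_{n+2}(\alpha_n)|\le\eps_n .
\end{equation}
It remains to show that $\alpha_n$ is clear at step $n$ for infinitely many
$n$.

{\it Step 3: the sequence $A^n\Delta_n$ is unbounded.} Then, for infinitely
many $n$, both $k_n\Delta_n/4\ge\bar u^2$ and $\Delta_n\ge\eps_n$. The
conclusion follows from (B).

{\it Step 4: the sequence $A^n\Delta_n$ is bounded.} Since
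$\psi_{n+1}=\sum_{i\ge n}\Delta_i$, the sequence $(a_n)$ is bounded and
$\sum\sqrt{\psi_n}<\infty$. We select regular indices by a device familiar
from the theory of chaining \cite{Tal}. Call $j$ a {\it peak} if $j=0$, or
if $a_{j-1}\le2a_j$ and $a_{j+1}\le2a_j$. From an index which is not a peak
we can move to a neighbor where the sequence is more than twice as large.
As $(a_n)$ is positive and bounded, repeating this leads from any $i$ to a
peak $j$ with $a_i\le2^{-|i-j|}a_j$. By (\ref{series}), the sum of the
$a_j$ over the peaks is therefore infinite. It remains infinite if we keep
only the peaks $j\ge1$ with $a_j\ge2^{-j}$ and with a suitable parity.

Let $j=n+1$ be one of these peaks. Then
$\psi_{n+2}\le4\psi_{n+1}/A\le\psi_{n+1}/2$ and $\psi_n\le4A\psi_{n+1}$.
So, for large $n$,
$$\Delta_n\ge\psi_{n+1}/2\ge\max(\eps_n,\psi_n/(8A)),\qquad
k_n\Delta_n\ge c\,a_{n+1}^2 .$$
Suppose that, for some $\alpha$, the direction $\alpha_n$ is clear at step
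$n$ for only finitely many $n$. By (A) and (\ref{transfer}), for all large
$n$,
$$u_{n+2}(\alpha)-u_n(\alpha)\le C\sqrt{\psi_n}+2\eps_n .$$
By (C) and (\ref{transfer}), when $n+1$ is one of the selected peaks,
$$u_{n+2}(\alpha)-u_n(\alpha)\le-c\,a_{n+1}+2\eps_n .$$
Summing over the $n$ of the relevant parity gives $u_n(\alpha)\to-\infty$
along these $n$. This is impossible, since $u_n(\alpha)\ge0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thopaque}}\label{ssend}

Assume that $J=\infty$.

a. {\it The case $\Psi(1)<\infty$.} Shrink each ball $B(\xi,r)$ to
$B(\xi,r-r^2/2)$. This lowers $|B(0,r)\cap B(te,r)|$ by at most
$dv_dr^{d+1}$, and $\int r^{d+1}\sigma(dr)<\infty$ by (\ref{logbound}). So
$K$ changes by a bounded factor, and Proposition \ref{directions} applies to
the shrunken balls, with their own scales $\eps_n$.

Suppose that $S(x,\alpha')$ is covered by shrunken balls of diameter greater
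than $\eps_{n+2}$, and that $|\alpha-\alpha'|\le\eps_{n+3}$. Each of these
balls was shrunk by at least $\eps_{n+2}^2/8$, which exceeds $T\eps_{n+3}$
for large $n$. So $S(x,\alpha)$ is covered by the original balls.

Now let $U$ run through a countable base and $T$ through the integers.
Almost surely, for all $\alpha$ and $T$, the set of $x$ with
$S(x,\alpha)\cap F=\emptyset$ is dense in $\R^d$. Let $D\subset B(0,R)$ be
compact and let $y\in\alpha^\perp$. Take $T\ge2R+2$, and such an $x$ close to
$y-(R+1)\alpha$. The line $x+\R\alpha$ misses $F\cap D$. Hence the projection
of $F\cap D$, which is compact, is nowhere dense. The last assertion of the
theorem follows from Baire's theorem.

b. {\it The case $\Psi(1)=\infty$.} Removing balls enlarges $F$. By case a,
it is enough to find $\tilde\sigma\le\sigma$ with
$\tilde\Psi(1)<\infty=\tilde J$. We build it in stages, starting from the
zero measure and from $b_0=1$.

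Before stage $j\ge1$, the measure already built is carried by
$(b_{j-1},1]$. Choose $h_j<\min(b_{j-1},e^{-4^j})$. The restriction of
$\sigma$ to $(0,h_j/2]$ still has a nonintegrable kernel. By monotone
convergence and continuity, there are $b_j\in(0,h_j/2)$ and
$\theta_j\in(0,1]$ such that adding $\theta_j\sigma|_{(b_j,h_j/2]}$
increases $\int_0^1K$ by exactly $2^{-j}$. The kernel changes only on
$[0,h_j]$.

The limit measure satisfies $\tilde\Psi(1)=2$ and
$\tilde\Psi(h_j)\ge2^{-j}$. Thus
$\tilde J\ge c\,(\tilde\Psi(h_j)\log(1/h_j))^{1/2}\ge c\,2^{j/2}$ for every
$j$. This completes the proof. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{corcont}]
Let $J<\infty$. By Section \ref{ssconv}, the integrals defining $\cP$
converge locally uniformly along $(\eps_n)$ when the window is a step
function. The $Y_n$ are locally bounded uniformly in $n$, so the same holds
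for $\rho$, by uniform approximation. The limit is continuous.

Let $J=\infty$. By Theorem \ref{thopaque} and compactness, almost surely
the integrals defining $\cP_\alpha(y)$ vanish for small $\eps$, for all $y$
in a dense open set. By Fubini's theorem a continuous version would vanish
identically. This contradicts $\E\cP_\alpha(y)=\int\rho>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortube}]
Take $\sigma$ as in Remark \ref{example}, and $D=\overline{B(0,R)}$. Let
$\mu$ be a weak limit point of the measures $q_n\ind_{F_n\cap D}\,dx$. It is
carried by $F\cap D$. By Section \ref{ssconv} and Fubini's theorem, almost
surely $\mu$ is nonzero for $R$ large enough, and the $\mu$-measure of every
tube of width $w$ is at most a random constant times $w^{d-1}$. So $F\cap D$
is not tube null.

A cube of side $t$ meets $F$ only if no ball contains it. This has
probability at most
$\exp(-v_d\int(r-t\sqrt d)_+^d\sigma(dr))\le C/q_t$. The expected number of
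grid cubes of side $t$ meeting $F\cap D$ is therefore $O(1/h_\gamma(t))$. By
Fatou's lemma, $\mathcal H^{h_\gamma}(F\cap D)<\infty$ almost surely.
\end{proof}

\section{Proofs of the lass properties}\label{slass}

Here $\sigma$ is given by (\ref{power}) and $\beta<1$. Constants may also
depend on $\rho$ and on the test points below. We write $\int fW_{0,b}$ for
the $L^p$ limit of $\int fW_{a,b}$ along a line as $a\to0$. Lemma \ref{kac}
and the formula for second moments pass to this limit.

By (\ref{defg}), $g_{0,2}(t)\sim c\,t^{2m-1}$ as $t\to0$, and
\begin{equation}\label{gbound}
g_{a,b}(t)\le C\max(a,t)^{2m-1}.
\end{equation}
If $m>0$, then $K$ is finite and continuous at $0$. If $m=0$, then
$\log K(t)=\lambda\int_t^2|B(0,1)\cap B(ue,1)|\,du/u$. In both cases
$t^\beta K(t)$ has a finite positive limit at $0$. Note that
$$-q_bK_{0,b}'=\frac{q_b}{K_{b,2}}\,K\,(g_{0,2}-g_{b,2}).$$
With (\ref{compare}) and (\ref{gbound}), we get for $0<t\le b\le2$
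\begin{equation}\label{Kbound}
q_bK_{0,b}(t)\le Ct^{-\beta},\qquad q_b|K_{0,b}'(t)|\le Ct^{2H-2},
\end{equation}
and, for some $c_1>0$,
\begin{equation}\label{Kequiv}
-q_bK_{0,b}'(t)\sim c_1t^{2H-2}\quad\mbox{as }t/b\to0 .
\end{equation}

\subsection{The covariance}

By stationarity we take $y_0=0$. Fix finitely many points
$y_j\in\alpha^\perp$ and reals $\theta_j$ with $\sum\theta_j=0$. Put
$$D=\sum_j\theta_j\cP_\alpha(\delta y_j),\qquad
s^2=\E\Big(\sum_j\theta_jB_H(y_j)\Big)^2
=-\frac12\sum_{i,j}\theta_i\theta_j|y_i-y_j|^{2H},$$
and
$$\Gamma_{b,\delta}(v)=\delta^{1-2H}q_b\sum_{i,j}\theta_i\theta_j
K_{0,b}\Big(\delta\sqrt{v^2+|y_i-y_j|^2}\Big).$$
Let $\phi_h(v)=\int_{|v|}^{\sqrt{v^2+h^2}}t^{2H-2}dt$. Since $0<H<1$, we
have $\int_\R\phi_h=h^{2H}\int_\R\phi_1<\infty$.

As $\sum\theta_j=0$, we may subtract $K_{0,b}(\delta|v|)$ from the kernel
in every term of $\Gamma_{b,\delta}$. By (\ref{Kbound}),
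$|\Gamma_{b,\delta}|\le C\sum_{i,j}\phi_{|y_i-y_j|}$. By (\ref{Kequiv}) and
dominated convergence, when $\delta/b\to0$, the function
$\Gamma_{b,\delta}$ converges in $L^1(\R)$ and
\begin{equation}\label{Gamma}
\int_\R\Gamma_{b,\delta}\longrightarrow c_*s^2,\qquad
c_*:=2c_1\int_\R\phi_1 .
\end{equation}
Taking $b=2$ gives
$$\delta^{-2H}\E D^2=\int\Gamma_{2,\delta}(v)\int\rho(t)\rho(t+\delta v)\,dt\,dv
\longrightarrow c_*s^2\int\rho^2=c_*s^2\,\E\cQ_\alpha(0).$$
This proves the convergence of the covariances.

\subsection{The finite dimensional distributions}

Let $b=\delta^{1-\eta}$, where $\eta>0$ is small and will be chosen below.
Let $\cF$ be generated by the balls of diameter greater than $b$. Write
$M=W_{b,2}$ and $W=W_{0,b}$, and set
$$D'=\sum_j\theta_j\int\rho(t)M(t\alpha)W(t\alpha+\delta y_j)\,dt .$$

a. {\it Replacing $D$ by $D'$.} Let $h=\delta|y_j|$. The $j$th term of
$D-D'$ has second moment at most
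$$C\int_0^2\big[K_{b,2}(u)-K_{b,2}(\sqrt{u^2+h^2})\big]K_{0,b}(u)\,du
\le Cb^{2m-1}\int_0^2u^{-\beta}\min(\delta,\delta^2/u)\,du ,$$
by (\ref{gbound}) and $\sqrt{u^2+h^2}-u\le\min(h,h^2/u)$. This is at most
$C\delta^{2H}(\delta/b)^{1-2m}\log(1/\delta)$, which is $o(\delta^{2H})$.

b. {\it The conditional variance.} We have
$$\delta^{-2H}\E(D'^2\,|\,\cF)=\int\Gamma_{b,\delta}(v)
\int\rho(t)\rho(t+\delta v)M(t\alpha)
\ind_{F_{b,2}}((t+\delta v)\alpha)\,dt\,dv .$$
The inner integral is bounded in $L^1(\Pb)$, uniformly in $v$. For fixed
$v$, dropping the indicator changes it in $L^1(\Pb)$ by at most
$C(1-K_{b,2}(\delta|v|)/q_b)$, which tends to $0$. So it converges to
$\cQ_\alpha(0)$ in $L^1(\Pb)$. By (\ref{Gamma}),
$$\delta^{-2H}\E(D'^2\,|\,\cF)\longrightarrow c_*s^2\cQ_\alpha(0)
\quad\mbox{in }L^1(\Pb).$$

c. {\it The Lyapunov condition.} Cut the $t$-axis into intervals $I$ of
length $b$, and write $D'=\sum_I\zeta_I$ accordingly. Given $\cF$, the
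$\zeta_I$ are centered and $1$-dependent. The domination of
$\Gamma_{b,\delta}$ gives
$$\delta^{-2H}\sum_I\E(\zeta_I^2\,|\,\cF)\le C\int\rho(t)M(t\alpha)\,dt ,$$
and the right-hand side is a nonnegative martingale as $b$ decreases.

If $m=0$, Lemma \ref{kac} and (\ref{Kbound}) give
$\sum_I\E\zeta_I^4\le Cb^{3(1-\beta)}=Cb^{6H}$. If $m>0$, then $M$ and $W$
are bounded functions, and we may replace $W$ by $W-1$ in $\zeta_I$. Since
$\E(W(x)-1)^4\le C(K_{0,b}(0)-1)\le Cb^{2m}$, we get
$\sum_I\E\zeta_I^4\le Cb^{3+2m}=Cb^{2+2H}$. Both exponents exceed $4H$. So,
for $\eta$ small enough, $\sum_I\E\zeta_I^4=o(\delta^{4H})$.

We now use the central limit theorem for $1$-dependent centered arrays
\cite{Orey}. It states that the row sums are asymptotically normal if their
variances converge, the sums of the second moments are bounded, and the sums
of the fourth moments tend to $0$. Applied conditionally on $\cF$, along
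subsequences for which these conditions hold almost surely, it gives
$$\E\big(e^{iD'/\delta^H}\,\big|\,\cF\big)\longrightarrow
\exp\big(-\tfrac12c_*s^2\cQ_\alpha(0)\big)\quad\mbox{in probability}.$$
Since $\E(\cQ_\alpha(0)\,|\,\cF)\to\cQ_\alpha(0)$ in $L^1$, the convergence
in law holds jointly with $\cQ_\alpha(0)$. The limit field is not zero, so
both lass indices are equal to $H$. This proves the first part of Theorem
\ref{thlass}.

\subsection{The H\"older exponent}

Let $m=0$, so that $2H=1-\beta$. Let $[-T,T]$ contain the support of
$\rho$. Consider two lines $x(t)=x+t\alpha$ and $x'(t)=x'+t\alpha'$, with
$|x(t)-x'(t)|\le\delta\le1$ on $[-T,T]$. We prove that, for every even
integer $p\ge2$,
\begin{equation}\label{Lp}
\|\cP(x,\alpha)-\cP(x',\alpha')\|_p\le C_p\,\delta^H .
\end{equation}

Let $b_n=2^{1-n}$, and let $\bar n$ be the last $n$ with $b_n\ge\delta$.
Put
$$M_n=W_{b_n,2},\qquad V_n=W_{b_n,b_{n-1}},\qquad W_n=W_{0,b_n}.$$
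Thus $M_n=M_{n-1}V_n\le2^{n\beta}$ and $W_{n-1}=V_nW_n$. By telescoping,
the difference in (\ref{Lp}) equals $T_*+\sum_{n=1}^{\bar n}T_n$, where
\begin{align*}
T_n&=\int\rho(t)M_{n-1}(x(t))\big[V_n(x(t))-V_n(x'(t))\big]W_n(x'(t))\,dt,\\
T_*&=\int\rho(t)M_{\bar n}(x(t))
\big[W_{\bar n}(x(t))-W_{\bar n}(x'(t))\big]\,dt .
\end{align*}
By Lemma \ref{kac}, the variables $Z_n=\int_{-T}^TM_n(x(t))\,dt$ are
bounded in every $L^p$, $p<\infty$.

Fix $n\le\bar n$ and write $b=b_n$. Let $\E'$ denote conditioning on the
balls of diameter greater than $2b$. Cut $[-T,T]$ into intervals $I$ of
length $b$, the last one possibly shorter, and write $T_n=\sum_I\zeta_I$.
Under $\E'$ the $\zeta_I$ are centered, and they split into five families
of independent variables. Let $E_I$ be the set of $t\in I$ for which
$M_{n-1}(x(t))\ne0$ and $V_n(x(t))\ne V_n(x'(t))$. Lemma \ref{kac} and
(\ref{Kbound}) give, for integers $k\ge2$,
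$$\E'|\zeta_I|^k\le C_k\,b^{-\beta}\,\E'|E_I|^{1+2H(k-1)} .$$

Let $N_I$ be the number of balls of diameter in $(b,2b]$ whose boundary
passes within $\delta$ of $x(I)$. It is a Poisson variable with bounded
mean, and $|E_I|\le4N_I\sqrt{b\delta}$ by (\ref{shell}). The mean number of
these balls whose boundary passes within $\delta$ of a given point is at
most $C\delta/b$. By Mecke's formula \cite[Theorem 4.1]{LP},
$$\E'\big(|E_I|\,N_I^{k-1}\big)\le C_k\,\frac\delta b\,
\big|\{t\in I:M_{n-1}(x(t))\ne0\}\big| .$$
Therefore
$$\sum_I\E'|\zeta_I|^k\le C_kZ_{n-1}\,\frac\delta b\,(b\delta)^{H(k-1)}
\le C_kZ_{n-1}\,\delta^{Hk}(\delta/b)^{1-H}.$$
For independent centered variables, Rosenthal's inequality bounds
$\E|\sum\zeta_I|^p$ by $C_p((\sum\E\zeta_I^2)^{p/2}+\sum\E|\zeta_I|^p)$.
Applied under $\E'$ to each family, it gives
$\|T_n\|_p\le C_p\delta^H(\delta/b_n)^{(1-H)/p}$. These bounds have sum at
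most $C_p\delta^H$.

For $T_*$, condition on the balls of diameter greater than $b_{\bar n}$ and
use intervals of length $b_{\bar n}\in[\delta,2\delta)$. By Lemma \ref{kac}
and (\ref{Kbound}), the conditional $k$th absolute moments of the pieces have
sum at most
$C_kZ_{\bar n}\delta^{2H(k-1)}\le C_kZ_{\bar n}\delta^{Hk}$. Rosenthal's
inequality gives $\|T_*\|_p\le C_p\delta^H$, and (\ref{Lp}) follows. By
Kolmogorov's criterion, $\cP$ is locally H\"older continuous of every order
less than $H$.

Finally, if $\cP_\alpha$ satisfies a H\"older condition of order greater than
$H$ at $y_0$, then
$\delta^{-H}(\cP_\alpha(y_0+\delta y)-\cP_\alpha(y_0))\to0$ for each $y$. By
the first part of the theorem, for $y\ne0$ the joint limit law of this
quantity and of $\cQ_\alpha(y_0)$ gives no mass to $\{0\}\times(0,\infty)$.
So this has probability zero on $\{\cQ_\alpha(y_0)>0\}$, and Theorem
\ref{thlass} is proved. \qed

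\end{document}
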